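\documentclass[aps,prb,amsmath,amssymb]{revtex4}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\pf}{\noindent{\it Proof.}\ }
\newcommand{\epf}{\hfill$\square$\medskip}

\begin{document}

\title{Topology of the Fermi Surface and Limits of Branching MERA Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask when a Fermi sea can be divided among the branches of a branching MERA network. The tensors need not be Gaussian, translationally invariant, or charge conserving. In $d\ge2$ dimensions we prove that a convex Fermi pocket is indivisible: the quasiparticle weight carried by a branch is quantized to an integer that does not depend on the direction. Thus $m$ pockets support at most $m$ metallic branches per spin component, and this number is attained. In one dimension, by contrast, a single pocket can split. For every smooth Fermi surface with a point of nonzero Gaussian curvature, we then prove that a network of bond dimension $\chi$ has an energy density error of at least $c(\log\chi)^{-(6d+2)/(d-1)}$, whatever its branching tree. The bond dimension must therefore be exponential in a power of the inverse error, although the network can reproduce the entanglement entropy scaling of a metal. The results also cover networks at finite temperatures.
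\end{abstract}
\maketitle

\section{Introduction}

\subsection{Branching Networks and Fermi Surfaces}

The multiscale entanglement renormalization ansatz (MERA) prepares a lattice state by layers of local gates, with one layer for each length scale~\cite{Vidal}. In $d\ge2$ dimensions its entanglement entropy obeys the area law, whereas a Fermi sea has an entropy of order $l^{d-1}\log l$ in a region of size $l$~\cite{Wolf,Gioev}. Evenbly and Vidal removed this mismatch by letting the network split into decoupled branches as the scale grows~\cite{EV1,EV2,EV3}. With $2^{d-1}$ children per branch, the entropy scales as for a Fermi surface. They therefore expected the branching MERA to describe Fermi liquids efficiently~\cite{EV1}. In the usual picture, each branch describes one piece of the Fermi surface~\cite{Swingle}.

The main rigorous support for this picture is due to Haegeman {\it et al.}~\cite{Haegeman}. They built a branching circuit for the half-filled square lattice, proved error bounds for it, and reported exponential convergence in the circuit depth per layer. Cirac and Trivedi recently used the same type of decomposition to approximate that state by PEPS of polynomial bond dimension~\cite{Cirac}. In both works the Fermi surface is a square and has no curvature. To our knowledge, neither an efficient branching network nor an obstruction has been established for a curved Fermi surface.

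\subsection{Motivation and Purpose}

Matsueda proposed that the possibility of branching is a topological question~\cite{Matsueda}. From the shape of the network at finite temperatures, he argued that one-dimensional critical systems branch in the infrared and that two-dimensional ones do not. He related this difference to spin-charge separation. The argument counts horizon bonds and inspects defects drawn in the network, without testing the network against a Hamiltonian. As a statement about dimension alone it cannot hold, since two decoupled layers branch, and so does the square Fermi surface.

In this paper we prove a precise and quantitative form of this dimensional dependence for Fermi seas. The relevant topology is that of the set of normal directions of the Fermi surface, which is disconnected for $d=1$ and connected for $d\ge2$. For $d\ge2$, splitting a convex pocket by a unitary of range $r$ costs an error that is at least an inverse power of $r$. Different pockets can be separated with an error $e^{-c\sqrt r}$.

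We then show that the branching MERA is inefficient for every curved Fermi surface. The smallest bond dimension that gives an energy density error $\varepsilon$ satisfies
\begin{equation}
c\,\varepsilon^{-(d-1)/(6d+2)}\le\log\chi\le C\varepsilon^{-d}. \label{main}
\end{equation}
The lower bound is the new part. It holds for all branching trees, including those with volume-law entropy, so the usual entropy counting cannot give it. If efficiency is measured by the dependence on the error, it answers the expectation of Ref.~\cite{EV1} in the negative. It also shows that the exponential convergence reported in Ref.~\cite{Haegeman} is lost at every other metallic filling of the same model.

\subsection{Quasiparticle Weight and its Distribution over the Branches}

Consider two cubes of side comparable to $r$, at a distance much larger than $r^2$. For a curved Fermi surface, their correlation comes from the finitely many Fermi points whose normals lie along the line joining them. It is then approximately a matrix of bounded rank. We show that independent branches divide this rank among themselves in integer shares. An integer cannot change when the line is rotated continuously. Hence one branch must carry an entire curved patch of the Fermi surface, and this requires of order $r^{d-1}$ modes per cube.

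For networks without branching, a growth of the number of modes was observed numerically in Ref.~\cite{EV0}. Our quantization is close in spirit to the anomaly argument by which Else, Thorngren, and Senthil exclude Fermi arcs~\cite{Else}. That argument assumes charge conservation and translational symmetry, which our branches need not have. Several standard tools enter the proofs. They are the decomposition by conditional expectations of a product state~\cite{Efron}, Gaussian interpolation by rotation~\cite{Pisier}, and the entropy argument used for random access codes~\cite{Nayak}.

\subsection{Organization of This Paper}

Section~\ref{setup} gives the definitions and the main statements. In Sec.~\ref{index} we construct the integer index of a branch and count the possible branches. In Sec.~\ref{cost} we bound the bond dimension, also at finite temperatures. Section~\ref{oneD} treats one dimension and spin-charge separation, and Sec.~\ref{summary} contains concluding remarks.

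\section{Theoretical Setup}\label{setup}

We work on the periodic lattice $(\mathbb Z/L\mathbb Z)^d$. Ranges and neighborhoods refer to the maximum norm, and $|\cdot|$ is the Euclidean norm. Each site has $q\ge g$ fermion modes. The first $g$ are electrons $c_{x\sigma}$, and the others are auxiliary. The Hamiltonian is
\begin{equation}
H=\sum_{k,\sigma}\omega(k)\,c^\dagger_{k\sigma}c_{k\sigma},
\end{equation}
where $\omega$ is smooth on the Brillouin zone and $\nabla\omega\ne0$ wherever $\omega=0$. The Fermi sea is $F=\{\omega<0\}$. We write $\Omega(O)$ for the expectation value in the state with $F$ filled and all other modes empty.

We call the Fermi surface $\partial F$ {\it curved} if its Gaussian curvature is nonzero at some point. We say that $F$ consists of $m$ {\it convex pockets} if its closure is a disjoint union of $m\ge1$ convex bodies whose boundaries have positive curvature. In that case $k_i(n)$ denotes the boundary point of the $i$th pocket with outward unit normal $n$.

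Let $\psi$ be an even state, that is, one that vanishes on odd operators. It may be mixed. Write $c_{x\sigma}=c^>_{x\sigma}+c^<_{x\sigma}$, where the two terms contain the momenta outside and inside $F$. We define
\begin{equation}
\delta_x=\sum_\sigma\psi\bigl(c^{>\dagger}_{x\sigma}c^>_{x\sigma}+c^<_{x\sigma}c^{<\dagger}_{x\sigma}\bigr)+\psi(n^{\rm aux}_x),\qquad
\delta=L^{-d}\sum_x\delta_x,\qquad
\varepsilon=L^{-d}\bigl[\psi(H)-\Omega(H)\bigr].
\end{equation}
Thus $\delta$ is the density of excited particles and holes, and $\varepsilon$ is the energy density error.

We call $\psi$ a {\it branching state of range $r$} if
\begin{equation}
\psi(O)=\Bigl(\bigotimes_b\rho_b\Bigr)(U^\dagger OU). \label{branching}
\end{equation}
Here the modes are partitioned arbitrarily into branches $b$, and $\rho_b$ is any even state of branch $b$. The unitary $U$ is even, and conjugation by $U$ or $U^\dagger$ enlarges supports by at most $r$. All tensor products are fermionic.

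For a set $B$ of branches we define $E_BO$ in three steps. We form $U^\dagger OU$, take the expectation value over all branches outside $B$, and conjugate back. The map $E_B$ is a conditional expectation that preserves $\psi$. It preserves parity and adjoints, does not increase the norm, and enlarges supports by at most $2r$. It also satisfies
\begin{equation}
\psi(E_BO_1\cdot O_2)=\psi(E_BO_1\cdot E_BO_2)=\psi(O_1\cdot E_BO_2). \label{cond}
\end{equation}
For a cube $X$ of side $s$, let $f^\dagger=s^{-d/2}\sum_{x\in X}e^{ik\cdot x}c^\dagger_{x\sigma}$ create a wave packet. Its {\it weight} in $B$ is
\begin{equation}
Z_B(X,k,\sigma)=\psi\bigl(\{E_Bf,E_Bf^\dagger\}\bigr)\in[0,1].
\end{equation}

In the following theorems the constants depend only on $\omega$, $g$, and $\eta$. In particular they do not depend on $q$ or on the number of branches.

\begin{theorem}\label{T1}
Let $d\ge2$, and let $F$ consist of $m$ convex pockets. For every $\eta\in(0,1/2)$ there are an integer $M$ and constants $r_0,c>0$ with the following property. Let $r\ge r_0$, let $L$ be sufficiently large depending on $r$, and let $\psi$ be a branching state of range $r$ with
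\begin{equation}
\delta\le c\,r^{-(3d+1)}. \label{small}
\end{equation}
Then, for all but a fraction $\eta$ of the cubes $X$ of side $Mr$, there are integers $\nu_b\ge0$ with $\sum_b\nu_b=gm$ such that
\begin{equation}
\Bigl|\sum_{i=1}^m\sum_{\sigma=1}^gZ_B\bigl(X,k_i(n),\sigma\bigr)-\sum_{b\in B}\nu_b\Bigr|\le\eta \label{quant}
\end{equation}
for every set $B$ of branches and every unit vector $n$.
\end{theorem}

At most $gm$ branches have $\nu_b>0$, and we call them metallic. All the other branches together carry a weight of at most $\eta$. For $g=m=1$, one branch carries the entire Fermi surface.

\begin{theorem}\label{T2}
Let $d\ge2$, and let $\partial F$ be curved. There are $r_0,c>0$ such that the following holds for $r\ge r_0$ and $L$ sufficiently large depending on $r$. In every branching state of range $r$ that satisfies Eq.~(\ref{small}), some branch has at least $c\,r^{d-1}$ modes in some cube of side $r$.
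\end{theorem}

We next define a {\it branching MERA} of bond dimension $\chi\ge2^g$ and depth $D\ge1$ per layer, for $L$ a power of two. A branch of layer $\tau$ has one site in each dyadic cell of side $2^\tau$. Each site is a parity-graded space of dimension at most $\chi$. Layer $0$ is a single branch, the electron lattice. Each branch is of one of two kinds.
\begin{itemize}
\item It ends, and it is in a product of even one-site states, pure or mixed.
\item It has between $1$ and $2^d$ children in layer $\tau+1$. In each cell of side $2^{\tau+1}$, an even isometry maps the sites of the children to the $2^d$ sites of the parent. Then follow $D$ rows of disjoint even isometric gates, each acting within a block of $2\times\dots\times2$ neighboring sites of the parent.
\end{itemize}
All tensors may be different. The binary networks of Refs.~\cite{EV1,EV2,EV3} have $D=1$. In the thermofield networks of Ref.~\cite{Matsueda}, the ending sites are horizon bonds shared with the tilde network. Tracing out the tilde half leaves mixed one-site states, so these networks are included.

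\begin{theorem}\label{T3}
Let $d\ge2$, and let $\partial F$ be curved. There is $c>0$ such that, for all $\chi$ and $D$ and for $L$ sufficiently large depending on them, every branching MERA satisfies
\begin{equation}
\varepsilon\ge c\,\bigl(D^d\log\chi\bigr)^{-(6d+2)/(d-1)}.
\end{equation}
\end{theorem}

As an example, take $\omega=-2(\cos k_x+\cos k_y)-\mu$. The curvature of $\partial F$ is a positive multiple of $(\cos k_x+\cos k_y)(1-\cos k_x\cos k_y)$. Thus $\varepsilon\ge c(D^2\log\chi)^{-14}$ whenever $0<|\mu|<4$, and Theorem~\ref{T1} applies with $m=1$ for $-4<\mu<0$.

\section{Topology of the Fermi Surface and Index of a Branch}\label{index}

\subsection{Comparison with the Fermi Sea}

Let $\gamma_\mu$ be the Majorana operators of all modes, with $\{\gamma_\mu,\gamma_\nu\}=2\delta_{\mu\nu}$. For a complex vector $u$ we put $\gamma(u)=\sum_\mu u_\mu\gamma_\mu$. The matrix $\Gamma_{\mu\nu}=\Omega(\gamma_\mu\gamma_\nu)$ satisfies $0\le\Gamma\le2$, and its off-diagonal entries are imaginary.

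Let $\partial_\mu O$ be one half of the graded commutator of $\gamma_\mu$ with $O$. It acts on monomials as the left derivative with respect to $\gamma_\mu$. For a real unit vector $u$ we have
\begin{equation}
\Bigl\|\sum_\mu u_\mu\partial_\mu O\Bigr\|\le\|O\|. \label{der}
\end{equation}
For a set $W$ of sites we define $\zeta(W)=(|W|\sum_{x\in W}\delta_x)^{1/2}$.

\begin{lemma}\label{L1}
If $\psi$ is even and $O$ is supported in $W$, then $|\psi(O)-\Omega(O)|\le C\zeta(W)\|O\|$, where $C$ depends only on $g$.
\end{lemma}

\pf We may assume that $O$ is even. Let $P$ project onto the vacuum of the auxiliary modes in $W$. Write $POP=O_0P$, where $O_0$ acts on the electrons. Since $\psi(1-P)\le\zeta(W)^2$, the Cauchy--Schwarz inequality gives $|\psi(O)-\psi(O_0)|\le3\zeta(W)\|O\|$. Also $\Omega(O)=\Omega(O_0)$. We may therefore assume that $O$ acts only on the electrons.

Take a second copy $\gamma'$ of the system in the state $\Omega$, and put
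\[
\gamma^t_\mu=\gamma_\mu\cos t+\gamma'_\mu\sin t,\qquad
\dot\gamma^t_\mu=-\gamma_\mu\sin t+\gamma'_\mu\cos t .
\]
Let $O^t$ be $O$ with $\gamma$ replaced by $\gamma^t$. Its expectation value in $\psi\otimes\Omega$ goes from $\psi(O)$ at $t=0$ to $\Omega(O)$ at $t=\pi/2$. Every $\dot\gamma^t_\mu$ anticommutes with every $\gamma^t_\nu$, so that $dO^t/dt=\sum_\mu\dot\gamma^t_\mu(\partial_\mu O)^t$.

Write $\gamma_\mu=\gamma^-_\mu+\gamma^{-\dagger}_\mu$, where $\gamma^-_\mu$ is the combination of $c^>$ and $c^{<\dagger}$ that annihilates the Fermi sea. Put $y_\mu=-\gamma^-_\mu\sin t+\gamma'^-_\mu\cos t$. This is a linear combination of the $\dot\gamma^t_\nu$, and hence it anticommutes with the odd operator $(\partial_\mu O)^t$. Thus
\[
\frac{dO^t}{dt}=\sum_\mu\bigl[y_\mu^\dagger(\partial_\mu O)^t-(\partial_\mu O)^ty_\mu\bigr],\qquad
(\psi\otimes\Omega)(y_\mu^\dagger y_\mu)=\psi(\gamma^{-\dagger}_\mu\gamma^-_\mu)\sin^2t .
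\]
The Cauchy--Schwarz inequality and integration over $t$ give
\[
|\psi(O)-\Omega(O)|\le2\|O\|\sum_\mu\psi(\gamma^{-\dagger}_\mu\gamma^-_\mu)^{1/2}.
\]
The sum has $2g|W|$ terms, whose squares add up to at most $2\sum_{x\in W}\delta_x$. \epf

\begin{lemma}\label{L2}
Let $\psi$ be even, and let $W_1,W_2$ be disjoint sets of sites. Let $t$ be the trace norm of the block $\Gamma_{W_1W_2}$, and put $\zeta=\zeta(W_1\cup W_2)$. If $t\le1$, the marginals of $\psi$ satisfy
\begin{equation}
\|\psi_{W_1W_2}-\psi_{W_1}\otimes\psi_{W_2}\|_1\le C(t+\zeta). \label{first}
\end{equation}
Moreover, for odd operators $O_i$ supported in $W_i$ with $\|O_i\|\le1$,
\begin{equation}
\Bigl|\psi(O_1O_2)-\sum_{\mu,\nu}\psi(\partial_\mu O_1)\,\Gamma_{\mu\nu}\,\psi(\partial_\nu O_2)\Bigr|\le C(t^2+\zeta). \label{second}
\end{equation}
\end{lemma}

For $\psi=\Omega$, Eq.~(\ref{first}) is a case of the known trace-distance bound for Gaussian states~\cite{Bittel}.

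\pf Wick's theorem says that $\Omega(O)$ is the constant term of $\exp(\sum_{\mu<\nu}\Gamma_{\mu\nu}\partial_\nu\partial_\mu)O$. The terms in the exponent commute. Hence
\[
\Omega_{W_1W_2}=(\Omega_{W_1}\otimes\Omega_{W_2})\circ e^{\mathcal L},\qquad
\mathcal L=\sum_{\mu\in W_1,\,\nu\in W_2}\Gamma_{\mu\nu}\partial_\nu\partial_\mu .
\]
The singular value decomposition of the real matrix $i\Gamma_{W_1W_2}$ and Eq.~(\ref{der}) give $\|\mathcal LO\|\le t\|O\|$. For odd $O_1$ we have $\mathcal L(O_1O_2)=\sum\Gamma_{\mu\nu}(\partial_\mu O_1)(\partial_\nu O_2)$. Both claims now follow for $\psi=\Omega$ from $e^t-1\le2t$ and $e^t-1-t\le t^2$.

Lemma~\ref{L1} transfers them to $\psi$. Indeed, by Eq.~(\ref{der}), the vector with components $(\psi-\Omega)(\partial_\mu O_i)$ has norm at most $C\zeta$. The vectors $\psi(\partial_\mu O_i)$ and $\Omega(\partial_\mu O_i)$ have norm at most $\sqrt2$. \epf

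\subsection{Correlation between Distant Cubes}

We fix a compact connected set $\mathcal N$ of unit vectors. We require that, for $n$ in a neighborhood of $\mathcal N$, the points of $\partial F$ with normal $\pm n$ have nonzero Gaussian curvature and form distinct smooth families $k_1(n),\dots,k_J(n)$ with $J\ge1$. Two choices will be used.
\begin{itemize}
\item For convex pockets, $\mathcal N$ is the whole sphere, which is connected because $d\ge2$. Here $J=2m$ and $k_{m+i}(n)=k_i(-n)$.
\item For a curved surface, the image of the Gauss map contains an open set. By Sard's theorem it contains a point $n_0$ such that both $\pm n_0$ are regular values. We take a small closed cap around $n_0$.
\end{itemize}

For $z\in\mathbb Z^d\setminus\{0\}$, the divergence theorem gives
\[
G(z)=\int_F\frac{d^dk}{(2\pi)^d}\,e^{ik\cdot z}=\frac{1}{i(2\pi)^d|z|^2}\int_{\partial F}e^{ik\cdot z}\,z\cdot dS .
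\]
We use the standard stationary-phase expansion of this surface integral (Theorem 1.2.1 of Ref.~\cite{Sogge} and Sec.~7.7 of Ref.~\cite{Hormander}). For large $|z|$ and $\hat z=z/|z|$ near $\mathcal N$, it states that
\begin{equation}
G(z)=\sum_{j=1}^Je^{i\phi_j(z)}G_j(z),\qquad \phi_j(z)=k_j(\hat z)\cdot z, \label{sp}
\end{equation}
up to a remainder that decays faster than any power. Here $\nabla\phi_j=k_j(\hat z)$. The $G_j$ are smooth functions of a real vector $z$, with
\begin{equation}
|\partial^\kappa G_j(z)|\le C_\kappa|z|^{-(d+1)/2-|\kappa|},\qquad
G_j(z)=|z|^{-(d+1)/2}\bigl[A_j(\hat z)+O(|z|^{-1})\bigr]. \label{sp2}
\end{equation}
Each $A_j$ is smooth and nowhere zero. On a convex pocket, its phase is $e^{\mp i\pi(d+1)/4}$ at the point with outward normal $\pm\hat z$.

We fix a small number $\theta>0$ and put
\begin{equation}
M=\lceil\theta^{-2}\rceil,\qquad s=Mr,\qquad R=s^2/\theta^5 .
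\end{equation}
Until the end of Sec.~\ref{entropy}, the constants denoted by $C$ or implied by $O(\cdot)$ are independent of $\theta$, $r$, $n$, and $B$. We first choose $\theta$, then $r_0$ large and the constant in Eq.~(\ref{small}) small, and finally $L$ large. All cubes below have side $s$ and lie in a region of size $O(R)$, which we identify with a part of $\mathbb Z^d$. We write $X'$ for the $2r$-neighborhood of a cube $X$.

Let $\xi_\sigma$ be the one-site unit vector with $\gamma(\xi_\sigma)=\sqrt2\,c^\dagger_\sigma$. Between sites $x\ne y$, the matrix $\Gamma$ equals $-2G(x-y)$ on each $\xi_\sigma$ and $2\overline{G(x-y)}$ on each $\bar\xi_\sigma$, up to corrections that vanish as $L\to\infty$. It is zero on the auxiliary modes. We introduce $2gJ$ labels $a=(j,\sigma,\pm)$, with
\begin{equation}
(p_a,\xi_a,\mathsf A_a)=(k_j,\xi_\sigma,-2A_j)\ \ \text{for }+,\qquad
(p_a,\xi_a,\mathsf A_a)=(-k_j,\bar\xi_\sigma,2\bar A_j)\ \ \text{for }-. \label{labels}
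\end{equation}
The diagonal matrix $\mathsf A(n)$ and its inverse are uniformly bounded.

Let $V_X(n)$ be the matrix whose columns are the plane waves $s^{-d/2}e^{ip_a(n)\cdot x}\xi_a$ restricted to $X$. Let $V'_X(n)$ contain the same waves restricted to $X'$. Different labels have either orthogonal $\xi_a$ or uniformly separated momenta. Therefore
\begin{equation}
V_X^\dagger V_X=1+O(1/s),\qquad \|V'_X-V_X\|\le C(r/s)^{1/2}\le C\theta. \label{V}
\end{equation}
We call two cubes $(X,Y)$ an {\it $n$-pair} if $X=Y+\ell n+z$ with $\ell\in\{R,2R\}$ and $|z|\le s/\theta^2$. For such a pair we put $\lambda=s^d\ell^{-(d+1)/2}$. This is $1/s$ times a constant depending on $\theta$, and so $\lambda^2\le\theta\lambda$ for large $r$.

\begin{lemma}\label{L3}
For every $n\in\mathcal N$ and every $n$-pair,
\[
\|\Gamma_{X'Y'}-\lambda V'_X\mathsf AV'^\dagger_Y\|\le C\theta\lambda,\qquad
\|\Gamma_{X'Y'}\|_1\le C\lambda .
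\]
\end{lemma}

\pf The remainder in Eq.~(\ref{sp}) and the finite-size correction have trace norm at most $\theta\lambda$ when $r$ and $L$ are large. Take a cube of side $Cs$ that contains the $s$-neighborhood of $X'-Y'$. Its points $z$ satisfy $|z-\ell n|\le Cs/\theta^2$. The function $\phi_j(z)-k_j(n)\cdot z$ is homogeneous of degree one, and it vanishes together with its gradient at $\ell n$. On this cube it is therefore $O(\theta)$, and its derivatives of order $|\kappa|\ge1$ are $O(s^{-|\kappa|})$. With Eq.~(\ref{sp2}) we obtain
\[
e^{i\phi_j(z)}G_j(z)=\ell^{-(d+1)/2}e^{ik_j(n)\cdot z}h_j(z),\qquad
h_j=A_j(n)+O(\theta),\qquad |\partial^\kappa h_j|\le C_\kappa s^{-|\kappa|}.
\]
The estimate $h_j=A_j+O(\theta)$ gives the first claim, even in the Hilbert--Schmidt norm.

For the second claim, multiply $h_j$ by a smooth cutoff on the scale $s$ that equals one on $X'-Y'$. Expand the product in a Fourier series on the cube. By the derivative bounds, the absolute values of the coefficients have a bounded sum. Each Fourier term gives a matrix of rank one and of trace norm $|X'|\le Cs^d$. \epf

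\subsection{Quantization of the Weight}

For a cube $X_0$, let $\mathcal R$ be the set of sites whose Euclidean distance from the center of $X_0$ lies within $2s/\theta^2$ of $0$, $R$, or $2R$. It has at most $C_\theta s^{2d-1}$ sites. We call $X_0$ {\it good} if $\sum_{x\in\mathcal R}\delta_x\le|\mathcal R|\delta/\eta$. By Markov's inequality, all but a fraction $\eta$ of the cubes are good.

We fix a good cube $X_0$ and put the origin at one of its corners. For every $n$-pair with $X',Y'\subset\mathcal R$, we have
\begin{equation}
\zeta(X'\cup Y')\le\bigl(C_\theta s^{3d-1}\delta/\eta\bigr)^{1/2}\le\theta\lambda, \label{good}
\end{equation}
provided that the constant in Eq.~(\ref{small}) is small enough. This is the only place where Eq.~(\ref{small}) is used.

For a set $B$ of branches we define
\begin{equation}
(K_B)_{\mu\nu}=\psi(\partial_\mu E_B\gamma_\nu)=\tfrac12\psi\bigl(\{E_B\gamma_\mu,E_B\gamma_\nu\}\bigr),\qquad
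w^B_X(n)=V_X^\dagger K_BV_X .
\end{equation}
The two forms of $K_B$ agree by Eq.~(\ref{cond}). The matrix $K_B$ is real and symmetric, has range $2r$, and satisfies $0\le K_B\le1$. It is the identity when $B$ contains all branches. The diagonal entry of $w^B_X$ with label $(j,\sigma,+)$ is $Z_B(X,k_j(n),\sigma)$.

\begin{lemma}\label{L4}
Let $(X,Y)$ be an $n$-pair with $X',Y'\subset\mathcal R$, and let $B,B'$ be disjoint sets of branches. Then
\begin{align}
w^B_X\mathsf A&=\mathsf Aw^B_Y+O(\theta), \label{inter}\\
(w^B_X)^2&=w^B_X+O(\theta), \label{proj}\\
w^{B\cup B'}_X&=w^B_X+w^{B'}_X+O(\theta). \label{add}
\end{align}
\end{lemma}

\pf Take unit vectors $\alpha,\beta\in\mathbb C^{2gJ}$. Put $u=V_X\alpha$, $v=V_Y\beta$, $O_1=\gamma(u)^\dagger$, and $O_2=\gamma(v)$. The operators $E_BO_1$ and $E_BO_2$ are odd, have bounded norm, and are supported in $X'$ and $Y'$. We apply Eq.~(\ref{second}) to each of the three equal quantities in Eq.~(\ref{cond}). By Lemma~\ref{L3} and Eq.~(\ref{good}), the error is $O(\theta\lambda)$. Within this error, $\psi(E_BO_1\cdot E_BO_2)$ thus equals each of
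\[
u^\dagger K_B\Gamma v,\qquad u^\dagger K_B\Gamma K_Bv,\qquad u^\dagger\Gamma K_Bv .
\]
Only the block $\Gamma_{X'Y'}$ occurs here. By Lemma~\ref{L3} and Eq.~(\ref{V}), these numbers are, within $O(\theta\lambda)$,
\begin{equation}
\lambda\,\alpha^\dagger w^B_X\mathsf A\beta,\qquad
\lambda\,\alpha^\dagger w^B_X\mathsf Aw^B_Y\beta,\qquad
\lambda\,\alpha^\dagger\mathsf Aw^B_Y\beta . \label{three}
\end{equation}
This proves Eq.~(\ref{inter}). It also gives $w^B_X\mathsf A=w^B_X\mathsf Aw^B_Y+O(\theta)=(w^B_X)^2\mathsf A+O(\theta)$, which proves Eq.~(\ref{proj}).

For Eq.~(\ref{add}), put $\hat O_i=U^\dagger(E_{B\cup B'}O_i)U$. These operators act on the modes of $B\cup B'$ in the $r$-neighborhoods of $X$ and of $Y$, respectively. Let $\rho_B$ be the state of the modes of $B$ in the union of these two neighborhoods. Let $\pi_B$ be the product of its two marginals, and put $\Delta_B=\rho_B-\pi_B$. Conjugation by $U$ maps the operators of the two neighborhoods into $X'$ and $Y'$. Hence Eq.~(\ref{first}) gives $\|\Delta_B\|_1\le C\lambda$, and the same holds for $B'$. We evaluate the identity
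\[
\rho_B\otimes\rho_{B'}=\rho_B\otimes\pi_{B'}+\pi_B\otimes\rho_{B'}-\pi_B\otimes\pi_{B'}+\Delta_B\otimes\Delta_{B'}
\]
on $\hat O_1\hat O_2$. The state $\pi_{B'}$ averages over $B'$ separately in the two factors. The first term on the right is therefore $\psi(E_BO_1\cdot E_BO_2)$, and the second is its analogue for $B'$. The third term is $\psi(O_1)\psi(O_2)=0$. The last term is $O(\lambda^2)$, because the trace norm is multiplicative on products of even functionals. The left side is $\psi(E_{B\cup B'}O_1\cdot E_{B\cup B'}O_2)$. The first expression in Eq.~(\ref{three}) now gives Eq.~(\ref{add}). \epf

For $n\in\mathcal N$, put $Y_1=X_0-[Rn]$ and $Y_2=X_0-[2Rn]$, where the bracket denotes a nearest lattice point. Lemma~\ref{L4} applies to $(X_0,Y_1)$. We abbreviate $w^B=w^B_{X_0}$.

By Eq.~(\ref{proj}), each eigenvalue of the Hermitian matrix $w^B(n)$ lies within $O(\theta)$ of $0$ or $1$. Let $N_B$ count the eigenvalues near $1$. Since $w^B(n)$ is continuous and $\mathcal N$ is connected, $N_B$ does not depend on $n$. The trace of Eq.~(\ref{add}) shows that the integer $N_{B\cup B'}-N_B-N_{B'}$ is $O(\theta)$, so it vanishes for small $\theta$. We obtain the exact relations
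\begin{equation}
N_B=\sum_{b\in B}N_b,\qquad \sum_bN_b=2gJ. \label{sum}
\end{equation}
Because these are relations between integers, the errors do not accumulate with the number of branches.

\subsection{Indivisibility of a Convex Pocket}

We now prove Theorem~\ref{T1}. The integer $N_b$ counts particles and holes at the two opposite sides of the pockets together. It remains to show that a branch cannot mix them.

The labels in Eq.~(\ref{labels}) fall into four classes of size $gm$. The derivative of $k_i(n)$ along the sphere is the inverse of the curvature matrix, and so it is positive definite on $n^\perp$. With $\varphi=\pi(d+1)/4$, we have the following table.
\[
\begin{array}{c|cccc}
\text{class}&\text{I}&\text{II}&\text{III}&\text{IV}\\ \hline
p_a&k_i(n)&k_i(-n)&-k_i(n)&-k_i(-n)\\
\text{phase of }\mathsf A_a&-e^{-i\varphi}&-e^{i\varphi}&e^{i\varphi}&e^{-i\varphi}\\
dp_a/dn&\ \text{positive}\ &\ \text{negative}\ &\ \text{negative}\ &\ \text{positive}
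\end{array}
\]
We claim that $w_{aa'}=O(\theta)$ when $a$ is in class I and $a'$ is not. The superscript $B$ is omitted.

Suppose first that $a'$ is in class IV. We apply Eq.~(\ref{inter}) to the pairs $(X_0,Y_2)$ and $(Y_1,Y_2)$, and obtain $w_{Y_1}=w+O(\theta)$. The pair $(X_0,Y_1)$ then gives $w\mathsf A-\mathsf Aw=O(\theta)$. The numbers $\mathsf A_a$ and $\mathsf A_{a'}$ have opposite phases, so that their difference is bounded away from zero. The claim follows.

Suppose next that $a'$ is in class II or III. For a lattice vector with $|z|\le s/(2\theta^2)$, we compare the pairs $(X_0+z,Y_1)$ and $(X_0,Y_1)$. Equation~(\ref{inter}) gives
\begin{equation}
w_{X_0+z}(n)=w(n)+O(\theta)\quad\text{for all }n. \label{shift}
\end{equation}
Put $p=p_a-p_{a'}$. The quantity $e^{ip(n)\cdot z}w_{X_0+z}(n)_{aa'}$ is a matrix element of $K_B$ between plane waves whose phases are measured from the corner $z$. It is therefore a Lipschitz function of $n$ with constant $Cs$. Choose a unit vector $n'$ with $|n-n'|=\theta/s$, which is possible because $d\ge2$. We use the Lipschitz bound at $z$ and at $0$, together with Eq.~(\ref{shift}), and find
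\begin{equation}
\bigl(e^{ip(n)\cdot z}-e^{ip(n')\cdot z}\bigr)\,w(n)_{aa'}=O(\theta). \label{phase}
\end{equation}
By the table, $dp/dn$ is positive definite. The vector $\Delta p=p(n)-p(n')$ therefore has length comparable to $\theta/s$. We take $z=[\pi\Delta p/|\Delta p|^2]$. Then $|z|\le Cs/\theta\le s/(2\theta^2)$ and $\Delta p\cdot z=\pi+O(\theta)$. Equation~(\ref{phase}) proves the claim.

It follows that the class-I block of $w^B$ satisfies Eqs.~(\ref{proj}) and (\ref{add}) by itself. We repeat the argument for Eq.~(\ref{sum}) with this block. Its trace lies within $O(\theta)$ of a nonnegative integer $\nu_B$. This integer is independent of $n$, is additive in $B$, and equals $gm$ for the set of all branches. The trace is the sum of the weights in Eq.~(\ref{quant}). Choosing $\theta$ small compared with $\eta$ completes the proof. \epf

\subsection{Separation of Disconnected Pockets}

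The bound $gm$ on the number of metallic branches is sharp.

\begin{proposition}\label{P1}
Let $F$ consist of $m$ convex pockets. For all large $r$ there is a branching state of range $r$ with $\delta\le Ce^{-c\sqrt r}$ in which $gm$ branches have $\nu_b=1$.
\end{proposition}

\pf We treat each spin component separately. For each pocket $i$ we add one auxiliary band, which forms a branch, and fill in it the momenta of that pocket. The electron band starts empty. We construct a translationally invariant one-particle unitary $u_i(k)$ that mixes band $i$ with the electron band. It should transfer a particle when $k$ is near pocket $i$, and should not do so when $k$ is near another pocket.

Choose a real trigonometric polynomial $\vartheta(k)$ that is within $0.1$ of $\pi/2$ near pocket $i$ and within $0.1$ of $0$ near the others. The generator $\vartheta(k)\sigma_x$ is a finite sum of hopping terms, each of which acts on disjoint pairs of modes. A Trotter approximation of $e^{i\vartheta\sigma_x}$ then gives a unitary $u$ of finite range whose failure probability is at most $0.1$ in both regions.

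We amplify it by Grover's fixed-point method~\cite{Grover}. Suppose that $u$ takes a source state to a target state with failure probability $p$. Then $uR_su^\dagger R_tu$ has failure probability $p^3$, where $R_s$ and $R_t$ multiply the source and the target by $e^{i\pi/3}$. Here these are on-site operations. The source is band $i$. We take as the target first band $i$ and then the electron band. This multiplies the range by at most nine, and changes the transfer probability $t$ into $1-(1-t^3)^3$. In both regions a failure probability $p$ becomes at most $27p^3$. After $l$ rounds the range is $O(9^l)$, and the failure probability is at most $(0.1\sqrt{27})^{3^l}$.

Let $U$ be the second quantization of $u_m\cdots u_1$. Every particle ends in the electron band, with its own momentum, with probability at least $1-Ce^{-c\sqrt r}$. This bounds $\delta$. The weight of branch $i$ is its transfer probability averaged over the momenta of the wave packet. On the boundary of pocket $i$ this tends to one as $r\to\infty$. \epf

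\section{Width of a Branch and Cost of the Network}\label{cost}

\subsection{Correlation between Nearby Cubes}

We turn to Theorem~\ref{T2}. We take $\mathcal N$ to be a small cap and $\eta=1/4$, and we keep a good cube $X_0$. We first show that the wave packets on $X_0$ are strongly correlated with the outside of $X_0'$.

\begin{lemma}\label{L5}
There is $c_1>0$, depending only on $d$, with the following property. For large $s$, every $n\in\mathcal N$, and every unit vector $\alpha$, the restriction of $\Gamma V_{X_0}(n)\alpha$ to the complement of $X_0'$ has norm at least $c_1$.
\end{lemma}

\pf Put $h=2\sqrt d$, $z=[hsn]$, and $Y=X_0-z$. The cube $Y$ is disjoint from $X_0'$. It suffices to show that $V_{X_0}^\dagger\Gamma V_Y$ is, up to $o(1)$, a diagonal matrix whose entries are bounded away from zero by a constant depending only on $d$.

In the limit $L\to\infty$, the diagonal entry with label $(j,\sigma,+)$ is
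\[
-2\int_F\frac{d^dk}{(2\pi)^d}\,\Phi_s(k-k_j)\,e^{i(k-k_j)\cdot z},\qquad
\Phi_s(k)=s^{-d}\Bigl|\sum_{x\in X_0}e^{ik\cdot x}\Bigr|^2 .
\]
The entry with label $(j,\sigma,-)$ has the same modulus. Substitute $k=k_j+p/s$. The function $s^{-d}\Phi_s(p/s)$ converges to the Fourier transform $\hat\Lambda(p)$ of $\Lambda(y)=\prod_i\max(1-|y_i|,0)$. It is dominated by $C\prod_i\min(1,p_i^{-2})$. The domain converges to one of the half spaces $\pm p\cdot n<0$. The modulus of the entry therefore approaches
\[
2\,\Bigl|\int_{p\cdot n<0}\frac{d^dp}{(2\pi)^d}\,\hat\Lambda(p)\,e^{ihp\cdot n}\Bigr|
=\frac1\pi\int\frac{\Lambda(tn)}{h-t}\,dt\ \ge\ \frac{2}{3\pi\sqrt d\,(d+1)} .
\]
Here we used that $\Lambda(tn)$ vanishes for $|t|\ge\sqrt d$, and that it is at least $(1-|t|)^d$ for $|t|\le1$. The convergence is uniform in $n$, since dominated convergence applies along every convergent sequence of directions.

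An off-diagonal entry either vanishes, or is bounded by $C\int[\Phi_s(k-k_j)\Phi_s(k-k_{j'})]^{1/2}d^dk$ with $j\ne j'$. This tends to zero, because the two Fej\'er kernels concentrate at separated points. \epf

\subsection{Entropy Bound on the Width of a Branch}\label{entropy}

By Eq.~(\ref{sum}), some branch $b$ has $N_b\ge1$, and this one branch serves for all $n\in\mathcal N$. Let $q_b$ be the number of its modes in the $r$-neighborhood of $X_0$. We define
\begin{equation}
\mathsf M_{\nu\mu}=\Omega(\gamma_\nu\,E_b\gamma_\mu),\qquad \mu\in X_0,\quad\nu\notin X_0' .
\end{equation}
We bound the Hilbert--Schmidt norm $\|\mathsf M\|_2$ from both sides.

{\it Lower bound.} For each $n$, the matrix $w^b(n)$ has a unit eigenvector $\alpha$ with eigenvalue $1-O(\theta)$. Put $u=V_{X_0}\alpha$. Since $0\le K_b\le1$,
\[
|(1-K_b)u|^2\le u^\dagger(1-K_b)u\le C\theta .
\]
By Wick's theorem, $(\mathsf Mu)_\nu=\sum_\mu\Gamma_{\nu\mu}\,\Omega(\partial_\mu E_b\gamma(u))$. By Lemma~\ref{L1} and Eqs.~(\ref{der}) and (\ref{good}), the vector $\Omega(\partial_\mu E_b\gamma(u))$ differs from $K_bu$ by $O(\theta)$ in norm. Lemma~\ref{L5} then gives $|\mathsf Mu|\ge c_1-C\sqrt\theta\ge c_1/2$. Consequently
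\begin{equation}
\|\mathsf MV_{X_0}(n)\|_2^2\ge c_1^2/4\quad\text{for all }n\in\mathcal N. \label{lower0}
\end{equation}

If the cap is small, each patch $k_j(\mathcal N)$ is a graph over $d-1$ of the momentum coordinates. Denote these by $k'$, and split $x=(x',x'')$ accordingly. Since the curvature is nonzero, $n\mapsto k'$ is a diffeomorphism. For any function $v$ on $X_0$, we apply the Cauchy--Schwarz inequality in $x''$ and Parseval's identity in $k'$. This gives
\[
\int_{\mathcal N}dn\,\Bigl|s^{-d/2}\sum_xv(x)e^{\pm ik_j(n)\cdot x}\Bigr|^2
\le Cs^{1-d}\sum_{x''}\int dk'\,\Bigl|\sum_{x'}v(x)e^{\pm ik'\cdot x'}\Bigr|^2\le Cs^{1-d}|v|^2 .
\]
We apply this to the rows of $\mathsf M$ and integrate Eq.~(\ref{lower0}) over $\mathcal N$. The result is
\begin{equation}
\|\mathsf M\|_2^2\ge s^{d-1}/C. \label{lower}
\end{equation}

{\it Upper bound.} Let $\mathcal B$ be the system of the $q_b$ modes after conjugation by $U$. It is supported in $X_0'$, and it contains $E_b\gamma_\mu$ for all $\mu\in X_0$. Let $\mathcal Y$ be the system of all modes outside $X_0'$. The marginal of $\Omega$ on $\mathcal Y$ is Gaussian. After a real orthogonal change of the Majorana operators, it is a product over single modes $\mathcal Y_j$. This change preserves $\|\mathsf M\|_2$.

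All entropies below refer to the state $\Omega$. The product form and strong subadditivity~\cite{Lieb} give
\begin{equation}
\sum_jI(\mathcal B:\mathcal Y_j)=S(\mathcal Y)-\sum_jS(\mathcal Y_j|\mathcal B)\le S(\mathcal Y)-S(\mathcal Y|\mathcal B)=I(\mathcal B:\mathcal Y)\le2q_b\ln2. \label{ssa}
\end{equation}
The usual entropy inequalities apply because $\Omega$ is even. In each use of strong subadditivity, one places $\mathcal B$ between the other two systems in the Jordan--Wigner ordering. All the marginals involved are then marginals of consecutive qubits.

Let $\gamma_\nu$ belong to $\mathcal Y_j$, and let $l_\nu$ be the norm of the corresponding row of $\mathsf M$. This row is imaginary. Hence there is a real unit vector $v$ for which the Hermitian operator $i\gamma_\nu E_b\gamma(v)$ has expectation value $l_\nu$. This operator has norm at most one. Its expectation value vanishes in the product of the marginals on $\mathcal B$ and $\mathcal Y_j$. Pinsker's inequality thus gives $I(\mathcal B:\mathcal Y_j)\ge l_\nu^2/2$. Each $\mathcal Y_j$ has two Majorana operators, so that Eq.~(\ref{ssa}) implies
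\begin{equation}
\|\mathsf M\|_2^2=\sum_\nu l_\nu^2\le8q_b\ln2. \label{upper}
\end{equation}

Equations~(\ref{lower}) and (\ref{upper}) give $q_b\ge s^{d-1}/C$. The $r$-neighborhood of $X_0$ is covered by $(M+2)^d$ cubes of side $r$. One of them contains at least $c\,r^{d-1}$ modes of $b$, which proves Theorem~\ref{T2}. \epf

\subsection{Lower Bound on the Bond Dimension}

We now prove Theorem~\ref{T3}. First we bring the network into the form (\ref{branching}). Embed each site, preserving parity, into the Fock space of $q=\lceil\log_2\chi\rceil+1$ modes. A physical site is embedded with its auxiliary modes empty. Every even isometry then extends to an even unitary, where the missing input sites are supplied in the vacuum state. In each cell, we place the sites of the children at distinct positions among the $2^d$ sites of the parent. Every site of the network then has a lattice position inside its own cell.

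Cut the network at layer $\tau$, and let $U$ be the circuit between this layer and the physical lattice. The tensors between layers $t+1$ and $t$ have diameter less than $2^{t+1}$. Thus $U$ has range at most
\begin{equation}
r=(D+1)2^{\tau+1}. \label{range}
\end{equation}
The input of $U$ is a product over the branches of layer $\tau$, the sites of the branches that have already ended, and the vacuum sites. We regard each site of the last two kinds as a branch of its own. In any cube of side $r$, every branch then has at most
\[
Q=q(2D+3)^d\le CD^d\log\chi
\]
modes. This number does not depend on $\tau$.

Let $r_0$ and $c$ be the constants of Theorem~\ref{T2}. Choose the smallest $\tau\ge0$ with $r\ge r_0$ and $c\,r^{d-1}>Q$. Since $2D+2\le Q^{1/d}$, this choice has $r\le CQ^{1/(d-1)}$. The conclusion of Theorem~\ref{T2} fails for this $r$, and so Eq.~(\ref{small}) must fail. Hence
\begin{equation}
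\delta\ge\delta_0:=c'\,Q^{-(3d+1)/(d-1)}.
\end{equation}

The auxiliary modes are empty, and an excitation with momentum $k$ costs the energy $|\omega(k)|$. For fixed $t>0$ and large $L$, the fraction of momenta with $|\omega(k)|\le t$ is $O(t)$. Therefore
\begin{equation}
\delta\le Ct+\varepsilon/t. \label{de}
\end{equation}
The choice $t=\delta_0/(2C)$ gives $\varepsilon\ge\delta_0^2/(4C)$, which proves the theorem. \epf

Theorem~\ref{T3} with fixed $D$ is the lower bound in Eq.~(\ref{main}). The upper bound is elementary. Take the product of the marginals of $\Omega$ on dyadic cells of side $l$. It differs from $\Omega$ in energy only through hopping between cells, so that $\varepsilon\le C/l$. It is a network with one branch and $\chi=2^{gl^d}$. By linearity, some pure product state over the same cells does at least as well.

\subsection{Finite Temperatures and Weak Interactions}

The theorems use only the fact that $\psi$ has a small excess of kinetic energy. They therefore also restrict networks for thermal and weakly interacting states, such as those of the Hubbard model at weak coupling.

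\begin{corollary}\label{C1}
Let $d\ge2$, and let $\partial F$ be curved. Let $\psi_T$ be the Gibbs state of $H+H_{\rm int}$ at temperature $T>0$, where $\|H_{\rm int}\|\le vL^d$. Suppose that a branching MERA reproduces the kinetic energy density of $\psi_T$ within $\varepsilon'$. For sufficiently large $L$,
\[
D^d\log\chi\ge c\,(\varepsilon'+v+T^2)^{-(d-1)/(6d+2)} .
\]
\end{corollary}

\pf Let $e$ be the excess kinetic energy density of $\psi_T$, and let $s_T$ be its entropy density. The Gibbs variational principle for $H+H_{\rm int}$, with trial state $\Omega$, gives $e-Ts_T\le2v$. The same principle for $H$ at temperature $2T$ gives
\[
e-2Ts_T\ge-2TL^{-d}\sum_{k,\sigma}\ln\bigl(1+e^{-|\omega(k)|/2T}\bigr)\ge-CT^2 .
\]
Thus $e\le4v+CT^2$. We apply Theorem~\ref{T3} with $\varepsilon\le e+\varepsilon'$. \epf

We can also bound the branching layer $\tau_c$ of Ref.~\cite{Matsueda}. Suppose that $v=0$ and $\varepsilon'=O(T^2)$. Then Eq.~(\ref{de}) gives $\delta=O(T)$. By Eq.~(\ref{range}), at low temperature Theorem~\ref{T1} applies to every layer with
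\begin{equation}
\tau\le\frac{\log_2(1/T)}{3d+1}-\log_2(D+1)-C .
\end{equation}
A convex pocket cannot split in any of these layers. At fixed $D$, the first layer at which it can split recedes to infinity as $T\to0$.

\section{Comparison with One Dimension}\label{oneD}

Theorem~\ref{T1} is false for $d=1$. This is shown by the known decoupling of the half-filled chain~\cite{EV1}. Put $c_x=i^x(a_x+ib_x)/2$ with Majorana operators $a_x$ and $b_x$. Up to a sign on the boundary bond,
\[
-\sum_x(c^\dagger_xc_{x+1}+{\rm h.c.})=-\frac i2\sum_x(a_xa_{x+1}+b_xb_{x+1}).
\]
For $L\equiv2\pmod4$ the ground state is unique, and it is a product over the two Majorana chains. It is a branching state of range one with $\delta=0$. Here $g=m=1$, but each branch has weight exactly $1/2$. The branches mix classes I and III. For $d\ge2$ this mixing was excluded by rotating $n$ in Eq.~(\ref{phase}), and no such rotation exists for $d=1$.

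Reference~\cite{Matsueda} identifies the one-dimensional branches with spinons and holons, and attaches a phase string to them. The familiar selection rule between spin and charge shows that some such connection is necessary. The following observation holds for any model of spin-$1/2$ electrons, including the $t$-$J$ model.

\begin{proposition}\label{P2}
Let $W$ be an isometry from two branches to the electron Fock space, given by a unitary of range $r$ with vacuum inputs. Suppose that spin acts only on the first branch and charge only on the second, in the sense that
\[
e^{2\pi iS^z}W=W(G_s\otimes1),\qquad e^{i\pi N}W=W(1\otimes G_c)
\]
for even unitaries $G_s$ and $G_c$. Then every state produced by $W$ has $\langle c^\dagger_{x\sigma}c_{y\sigma'}\rangle=0$ whenever $x$ and $y$ are more than $2r$ apart.
\end{proposition}

\pf On electrons, $e^{2\pi iS^z}=e^{i\pi N}$. Since $W$ is injective, $G_s\otimes1=1\otimes G_c$, and so both are scalars. The image of $W$ therefore has a fixed electron parity, and $W^\dagger c_{x\sigma}W=0$. At distances larger than $2r$ the two causal cones are disjoint. Hence $W^\dagger c^\dagger_{x\sigma}c_{y\sigma'}W=(W^\dagger c^\dagger_{x\sigma}W)(W^\dagger c_{y\sigma'}W)=0$. \epf

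Thus a one-dimensional metal can branch, but a pure spin branch and a pure charge branch that are fully decoupled in this sense cannot give an algebraically decaying electron correlation.

\section{Remarks and Summary}\label{summary}

We mention the limits of these results. The exponent in Theorem~\ref{T3} has not been optimized. Equation~(\ref{main}) determines $\log\log\chi$ up to a constant factor, and the best power of $1/\varepsilon$ remains open. The bounds are asymptotic, and they do not rule out useful calculations at moderate accuracy. For interacting systems, Corollary~\ref{C1} stops growing once the error falls below the interaction strength. We have not proved an analogue for a strongly coupled Fermi liquid or for the two-dimensional $t$-$J$ model. Finally, the proof relies on the independence of the branches. It does not restrict PEPS, or networks in which the branches remain coupled.

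In summary, each branch of an accurate network for a curved Fermi surface carries an integer index, which is constant under rotation of the Fermi velocity. For convex pockets in $d\ge2$, the maximal number of metallic branches equals the number of pockets, counted with spin. This gives a precise form to the dimensional dependence proposed in Ref.~\cite{Matsueda}. Since one branch must carry a whole curved patch, the bond dimension of any branching MERA is exponential in a power of the inverse energy error. Reproducing the scaling of the entanglement entropy is therefore not sufficient for an efficient description of a metal.

\end{document}
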